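\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{theorem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\normalfont}
\newtheorem{construction}{Construction}
\renewcommand{\theconstruction}{\Alph{construction}}

\newcommand{\bfp}{{\boldsymbol p}}
\newcommand{\bfu}{{\boldsymbol u}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\bfz}{{\boldsymbol z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\codeA}{\cC_{\mathrm{A}}}
\newcommand{\deq}{\mathrel{\triangleq}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lover}{\ell_{\mathrm{over}}}

\begin{document}

\title{Optimal-Rate Reconstruction from Overlapping Substrings
via Permutation Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
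\maketitle

\begin{abstract}
This paper concerns codes whose length-$n$ codewords can be recovered
from any unordered cover by substrings of length at least $a\log(n)$,
with consecutive overlaps of at least $\gamma a\log(n)$. Yehezkeally,
Bar-Lev, Marcovich and Yaakobi proved that for $a>1$ and
$0<\gamma\leq 1/a$ the optimal asymptotic rate is $(1-1/a)/(1-\gamma)$,
and that it is attained with efficient encoding and decoding. We give a
short, self-contained proof of their theorem. The message is stored as
the feedback table of an invertible shift register, and each received
substring reveals some entries of that table. No repeat-free encoder or
run-length-limited encoder is needed, and the decoder never matches one
substring against another. The rate is within $O(1/\sqrt{\log(n)})$ of
the optimum, which slightly improves the original error term, and both
algorithms run in almost linear time.
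\end{abstract}

\section{Introduction}\label{sec:intro}

Sequencing a DNA strand yields an unordered collection of its
substrings, so codes for DNA storage must allow a string to be recovered
from such a collection. Two extreme models have been studied
extensively. In the first, all substrings of a given length are read,
and the standard solution uses \emph{repeat-free} strings, in which no
long substring occurs twice~\cite{Ukk92,GabMil19,EliGabYaaMed21}. In the
second, the \emph{torn-paper} model, the substrings do not overlap at
all~\cite{ShoVah21,BarMarYaaYeh23,LiuRav26}.

Yehezkeally, Bar-Lev, Marcovich and Yaakobi~\cite{YehBarMarYaa23}
connected these models. In their channel, an adversary covers a $q$-ary
string of length~$n$ by substrings of length at least~$\lmin$, each
overlapping the next in at least~$\lover$ positions. Their main result
\cite[Lem.~8, Thms.~13 and~15]{YehBarMarYaa23} concerns
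$\lmin=\lceil a\log(n)\rceil$ and $\lover=\lceil\gamma\lmin\rceil$, where
$a>1$, $0<\gamma\leq 1/a$, and logarithms are to base~$q$. It states
that the optimal asymptotic rate is
\begin{align}\label{eq:rstar}
  R^*\deq\frac{1-1/a}{1-\gamma}.
\end{align}
More precisely, every code has rate at most
$R^*+O(\log\log(n)/\log(n))$, and for every small $\epsilon>0$ there are
efficiently encodable and decodable codes of rate at least
\begin{align}\label{eq:old}
  R^*-\frac{(\log(n))^{\epsilon}}{a\sqrt{\log(n)}}
  -O\biggl(\frac{1}{\sqrt{\log(n)}}\biggr).
\end{align}

Most of their proof is devoted to the construction. The message is cut
into pieces, and each piece is made repeat-free by an extension of the
encoder of~\cite{EliGabYaaMed21}. This encoder removes long runs of
zeros, replaces repeats by pointers, and restores the length using a
specially chosen part of the lexicographically least de~Bruijn sequence.
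The pieces are then interleaved with indices, and the decoder sorts the
substrings by index and assembles each piece from the overlaps. Wei,
Schwartz and Ge~\cite{WeiSchGe24} later attained the same asymptotic
rate in the presence of substitution errors, using an encoder for a
stronger form of the repeat-free constraint. We know of no other proof
that $R^*$ is efficiently attainable.

We prove the same theorem, without the middle term of~\eqref{eq:old},
by changing what is stored. Our message is a table of permutations,
which serves as the time-varying feedback rule of a shift register. The
codeword lists the outputs of this register from all of its initial
states, along with a fixed pilot sequence that indicates the time. Since
the register is invertible, every entry of the table is used somewhere
in the list. Each use is visible in a window of length at most~$\lover$,
and every such window lies inside a received substring. The decoder
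therefore only has to copy down the entries that it sees.

The ingredients are known. Zero-run markers, and the interleaving of
address symbols with data at the scale~$\sqrt{\log(n)}$, are taken
from~\cite{YehBarMarYaa23} (see also~\cite{BarMarYaaYeh23}). Shomorony
and Vahid~\cite{ShoVah21} used a de~Bruijn sequence as a pilot for the
torn-paper channel. Invertible, or nonsingular, shift registers are
classical~\cite{Gol67}. Close relatives of our tables are Higgins'
description of de~Bruijn sets by sequences of alphabet
permutations~\cite{Hig12}, and the perfect necklaces
of~\cite{AlvBecFerYuh16}. It is noted
in~\cite[Sec.~II]{EliGabYaaMed21} that the rate of de~Bruijn sequences
tends to~$1$ as the alphabet grows, which is also the reason that our
tables cost little redundancy. Treating the collection of substrings
itself as the carrier of information goes back at least
to~\cite{KiaPulMil16}. Our contribution is the observation that a
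permutation table can replace both the constrained encoding and the
assembly in~\cite{YehBarMarYaa23}.

Section~\ref{sec:def} defines the channel, and Section~\ref{sec:tables}
introduces permutation tables. Section~\ref{sec:bounds} proves the upper
bound on the rate. Section~\ref{sec:construction} gives the construction
and its analysis, and Section~\ref{sec:conc} closes with some remarks.

\section{Definitions and Preliminaries}\label{sec:def}

We work over an alphabet~$\Sigma$ with $q\geq2$ symbols, two of which
are called $0$ and~$1$, and we write $[n]\deq\{0,\ldots,n-1\}$.
Concatenation is denoted by~$\circ$. The \emph{$\ell$-substring} of
$\bfz=(z_0,\ldots,z_{n-1})$ at \emph{location}~$i$ is
$\bfz_{i+[\ell]}\deq(z_i,\ldots,z_{i+\ell-1})$.

An \emph{$(\lmin,\lover)$-trace} of $\bfz\in\Sigma^n$ is a multiset of
substrings $\bfz_{i_1+[\ell_1]},\ldots,\bfz_{i_r+[\ell_r]}$, called
\emph{reads}, each of length at least~$\lmin$, such that
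\begin{align*}
  0=i_1<\cdots<i_r,\qquad i_r+\ell_r=n,\qquad
  i_j+\ell_j\geq i_{j+1}+\lover\quad\text{for } j<r.
\end{align*}
The locations $i_j$ are not given to the decoder. An
\emph{$(\lmin,\lover)$-trace code} is a set $\cC\subseteq\Sigma^n$ in
which no two strings have a common $(\lmin,\lover)$-trace. Its
\emph{rate} is $R(\cC)\deq\frac1n\log|\cC|$.

From now on, $q$, $a>1$ and $0\leq\gamma\leq1/a$ are fixed, $n$ is
sufficiently large, and
\begin{align}\label{eq:regime}
  \lmin=a\log(n)+O(1),\qquad \lover=\gamma\lmin+O(1).
\end{align}
Implied constants may depend on $q,a,\gamma$ and on the constants
in~\eqref{eq:regime}. Running times refer to a random-access machine.

The construction uses the overlap condition only through the next lemma.

\begin{lemma}\label{lem:cover}
In any $(\lmin,\lover)$-trace of $\bfz\in\Sigma^n$, every interval of at
most $\lover$ coordinates of~$\bfz$ is covered by a single read.
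\end{lemma}
\begin{IEEEproof}
Let the interval begin at~$i$, and take the largest $j$ with
$i_j\leq i$. If $j=r$, the $j$th read extends to the end of~$\bfz$.
Otherwise, $i_j+\ell_j\geq i_{j+1}+\lover>i+\lover$.
\end{IEEEproof}

We need one classical fact, the existence of \emph{de~Bruijn
sequences}~\cite{AarBru51}: for $A\geq2$ and $w\geq1$, there is a string
of length $A^w+w-1$ over $A$ letters whose $w$-substrings are all
distinct. We call $w$ its \emph{order}. Such a string is spelled by an
Euler circuit of the directed graph in which each length-$w$ string is
an edge from its $(w-1)$-prefix to its $(w-1)$-suffix. It can therefore
be computed in time linear in the size of that graph.

\section{Permutation Tables}\label{sec:tables}

This section describes the object that holds the message. Let
$\Gamma\deq\Sigma^\beta$, regarded as an alphabet of $Q\deq q^\beta$
\emph{letters}, and let $N>s\geq1$. A \emph{table}~$\pi$ consists of a
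permutation $\pi_{t,\bfu}$ of~$\Gamma$ for every $t\in[N-s]$ and
$\bfu\in\Gamma^{s-1}$. A \emph{row} of~$\pi$ is a string
$\bfy\in\Gamma^N$ satisfying
\begin{align}\label{eq:register}
  y_{t+s}=\pi_{t,(y_{t+1},\ldots,y_{t+s-1})}(y_t)
  \qquad\text{for all } t\in[N-s].
\end{align}

\begin{lemma}\label{lem:rows}
Every table has exactly $Q^s$ rows, one for each $s$-prefix. For each
$t\in[N-s]$, their $(s+1)$-substrings at location~$t$ are exactly the
strings
\begin{align*}
  c\circ\bfu\circ\pi_{t,\bfu}(c),\qquad
  c\in\Gamma,\ \bfu\in\Gamma^{s-1}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Equation~\eqref{eq:register} gives $y_{t+s}$ in terms of the $s$ letters
before it. Since $\pi_{t,\bfu}$ is a permutation, the equation can also
be solved uniquely for~$y_t$ in terms of the $s$ letters after it. Hence
any $s$ consecutive letters, prescribed at any location, extend to
exactly one row. Prescribing them at location~$0$ proves the first
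claim, and prescribing $c\circ\bfu$ at location~$t$ proves the second.
\end{IEEEproof}

For example, take $\Gamma=\{0,1\}$, $s=2$ and $N=4$. Let $\pi_{0,0}$ be
the identity, and let the other three permutations swap $0$ and~$1$. The
rows are $0001$, $0110$, $1011$ and $1100$. Seeing $011$ at location~$1$
tells us that $\pi_{1,1}(0)=1$, even if we do not know which row it came
from.

The rows contain $NQ^s\beta$ symbols in total. When $\beta$ and $N/s$
are large, a table stores almost as many.

\begin{lemma}\label{lem:store}
Let $\beta>2$ and $m\deq(N-s)Q^s(\beta-2)$. There is an injection from
$\Sigma^m$ into the set of tables that can be computed and inverted in
time $Q^{O(1)}$ per permutation.
\end{lemma}
\begin{IEEEproof}
Cut the message into $(N-s)Q^{s-1}$ pieces of length $Q(\beta-2)$, one
for each permutation. Since $e<q^2$, we have
$Q!\geq(Q/e)^Q\geq q^{Q(\beta-2)}$, so each piece is the $q$-ary
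expansion of an integer in~$[Q!]$. Convert this integer to a permutation
by the usual Lehmer code: write it in mixed radix with digits
$d_j\in[Q-j]$, $j\in[Q]$, and map the $j$th letter of~$\Gamma$ to the
$d_j$th letter not yet used as an image, counting from zero. Both steps
are reversible and take time polynomial in~$Q$.
\end{IEEEproof}

\section{Bounds}\label{sec:bounds}

The upper bound already has a short proof. We include the counting
argument of~\cite[Lems.~7 and~8]{YehBarMarYaa23}, which
follows~\cite{ChaChrEzeKia17}, to keep the paper self-contained.

\begin{lemma}\label{lem:upper}
Every $(\lmin,\lover)$-trace code $\cC\subseteq\Sigma^n$ satisfies
$R(\cC)\leq R^*+O(\log\log(n)/\log(n))$.
\end{lemma}
\begin{IEEEproof}
Put $d\deq\lmin-\lover$ and $r\deq\lceil(n-\lover)/d\rceil$. The
$\lmin$-substrings of a codeword at locations $0,d,\ldots,(r-2)d$ and
$n-\lmin$ form a trace. This trace is a multiset of $r$ elements
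of~$\Sigma^{\lmin}$, and it determines the codeword. As
$r\leq n\leq q^{\lmin}$,
\begin{align*}
  |\cC|\leq\binom{q^{\lmin}+r-1}{r}
  \leq\biggl(\frac{2e\,q^{\lmin}}{r}\biggr)^{r}.
\end{align*}
Now $r=n/d+O(1)$ and $\log(r)=\log(n)-O(\log\log(n))$. Therefore
\begin{align*}
  R(\cC)\leq\frac{\lmin-\log(n)+O(\log\log(n))}{\lmin-\lover},
\end{align*}
and the claim follows from~\eqref{eq:regime}.
\end{IEEEproof}

\section{A Construction of Trace Codes}\label{sec:construction}

In this section $\gamma>0$. A codeword will be divided into \emph{slots}
of length~$b$, where
\begin{align*}
  b\deq\bigl\lceil\sqrt{\log(n)}\,\bigr\rceil,\qquad
  w\deq\lfloor\lmin/b\rfloor-2,\qquad
  s\deq\lfloor\lover/b\rfloor-2.
\end{align*}
One slot in every $w+1$ holds a synchronization marker. Each of the
others holds two control symbols, $\alpha$ pilot symbols, and one letter
of a row, which takes $\beta$ symbols.

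The choice of $\alpha$ and $\beta$ explains the value of~$R^*$. An
overlap is long enough for a register of length~$s$, which has
$q^{\beta s}$ rows. A read contains $w$ pilot letters, which can
distinguish $q^{\alpha w}$ locations within a row. For the rows to fill
the codeword, we thus want $\alpha w+\beta s\geq\log(n)$. With
$R\approx\beta/b$, this is roughly $(1-R)\lmin+R\lover\geq\log(n)$, that
is, $R\leq R^*$. Accordingly, we define
\begin{align*}
  \alpha\deq\biggl\lceil\frac{\log(n)-(b-2)s}{w-s}\biggr\rceil,\qquad
  \beta\deq b-2-\alpha,\qquad
  M\deq w\biggl\lfloor\frac{n}{(w+1)b}\biggr\rfloor,\qquad
  N\deq\biggl\lfloor\frac{M}{Q^s}\biggr\rfloor,
\end{align*}
where $Q=q^\beta$ as before.

\begin{lemma}\label{lem:param}
We have $1\leq s<w$, $\alpha\geq1$, and $N\leq q^{\alpha w}\leq nq^w$.
Moreover,
\begin{align*}
  \beta=R^*b+O(1)\qquad\text{and}\qquad
  (N-s)Q^s=\bigl(1-O(1/b)\bigr)\frac{n}{b}.
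\end{align*}
In particular, $\beta>2$ and $N>s$.
\end{lemma}
\begin{IEEEproof}
We have $\log(n)=b^2+O(b)$, $w=ab+O(1)$ and $s=\gamma ab+O(1)$. Since
$0<\gamma<1$, this gives $1\leq s<w$ and
\begin{align*}
  \alpha=\frac{1-\gamma a}{(1-\gamma)a}\,b+O(1)=(1-R^*)b+O(1),
\end{align*}
which proves the estimate for~$\beta$. By the definition of~$\alpha$,
\begin{align*}
  \log(n)\leq\alpha w+\beta s\leq\log(n)+w,
\end{align*}
so $N\leq nq^{-\beta s}\leq q^{\alpha w}\leq nq^w$. Next,
$\gamma a\leq1$ implies $bs\leq\lover-2b\leq\log(n)-b$. Hence
$\alpha\geq1$ and $Q^s\leq q^{bs}\leq nq^{-b}$. Finally, $(N-s)Q^s$
differs from $M=(1-O(1/b))n/b$ by at most
$(s+1)Q^s\leq(s+1)nq^{-b}=O(n/b^2)$.
\end{IEEEproof}

Let the \emph{pilot} $\bfp=(p_0,\ldots,p_{N-1})$ be the $N$-prefix of a
fixed de~Bruijn sequence of order~$w$ over the alphabet~$\Sigma^\alpha$.
It exists because $N\leq q^{\alpha w}$. Define \emph{flags} by
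$f_0\deq1$ and $f_t\deq0$ for $0<t<N$.

\begin{construction}\label{cnst:main}
A message $\bfx\in\Sigma^m$, where $m=(N-s)Q^s(\beta-2)$, is encoded as
follows.
\begin{enumerate}
\item Convert $\bfx$ to a table~$\pi$ by Lemma~\ref{lem:store}, and
compute its $Q^s$ rows from their $s$-prefixes by~\eqref{eq:register}.

\item In each row~$\bfy$, replace each letter~$y_t$ by the \emph{block}
\begin{align*}
  1\circ f_t\circ p_t\circ y_t\in\Sigma^b.
\end{align*}
We call $t$ the \emph{column} of this block.

\item Concatenate the rows in lexicographic order, and repeat the result
periodically to obtain an infinite sequence of blocks.

\item Divide this sequence into groups of $w$ blocks, and insert the
\emph{marker}~$0^b$ before each group. The codeword~$\bfz$ consists of
the first $n$ symbols of the result.
\end{enumerate}
The set of all codewords is denoted by $\codeA(n)$.\hfill$\Box$
\end{construction}

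The codeword contains at least $M\geq NQ^s$ complete blocks, so every
row appears in it in full. The repetition in step~3 only serves as
padding. We call blocks \emph{consecutive} if they are so in step~3,
before the markers are inserted. From each block to the next, the column
increases by~$1$ modulo~$N$.

To prove correctness, we first show that a read can be parsed on its
own.

\begin{lemma}\label{lem:locate}
Given only a substring $\bfv$ of a codeword, of length at least~$\lmin$,
one can identify the complete blocks in~$\bfv$ and their columns.
\end{lemma}
\begin{IEEEproof}
In the infinite string of step~4, the pattern $0^b1$ begins exactly
where the markers begin. Indeed, every marker is followed by a~$1$.
Conversely, any occurrence of $0^b$ contains the first symbol of some
slot, and that slot is a marker because blocks begin with~$1$. If the
occurrence began before this marker, the symbol following it would lie
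in the marker, and so would be~$0$.

Markers begin every $(w+1)b$ symbols, and $\bfv$ has length at least
$(w+2)b$. Hence $\bfv$ contains an occurrence of $0^b1$, which reveals
the slot boundaries. Also, $\bfv$ contains $w+1$ consecutive complete
slots. Exactly one of these is a marker, and the others are $w$
consecutive blocks.

If one of these blocks has flag~$1$, its column is~$0$. Otherwise their
columns do not wrap around, so they are $t,\ldots,t+w-1$ for some~$t$.
Their pilot letters then spell $\bfp_{t+[w]}$, which determines~$t$. In
both cases we know the column of one block, and the rest follow by
counting modulo~$N$.
\end{IEEEproof}

\begin{theorem}\label{thm:correct}
The message $\bfx$ can be recovered from any $(\lmin,\lover)$-trace of
its codeword. In particular, $\codeA(n)$ is an $(\lmin,\lover)$-trace
code of size~$q^m$.
\end{theorem}
\begin{IEEEproof}
The decoder parses each read by Lemma~\ref{lem:locate}. Suppose that it
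sees $s+1$ consecutive blocks, the first of which has column
$t\in[N-s]$. It writes their $\Gamma$-letters as $c\circ\bfu\circ c'$,
with $c,c'\in\Gamma$, and records
\begin{align*}
  \pi_{t,\bfu}(c)=c'.
\end{align*}
These blocks belong to a single row, so the record is correct
by~\eqref{eq:register}.

It remains to show that every entry $\pi_{t,\bfu}(c)$ is recorded. By
Lemma~\ref{lem:rows}, some row contains
$c\circ\bfu\circ\pi_{t,\bfu}(c)$ at location~$t$, and the corresponding
$s+1$ blocks appear in~$\bfz$. Since $s<w$, at most one marker lies
between them, so they span at most $(s+2)b\leq\lover$ coordinates. By
Lemma~\ref{lem:cover}, one read contains them all. Thus the decoder
obtains~$\pi$, and then~$\bfx$ by Lemma~\ref{lem:store}.
\end{IEEEproof}

Finally, we check that the code is efficient and asymptotically meets
the bound of Lemma~\ref{lem:upper}.

\begin{theorem}\label{thm:rate}
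Fix $q\geq2$, $a>1$ and $0<\gamma\leq1/a$, and let $\lmin,\lover$
satisfy~\eqref{eq:regime}. For every sufficiently large~$n$, the
$(\lmin,\lover)$-trace code $\codeA(n)$ has rate
\begin{align*}
  R(\codeA(n))\geq\frac{1-1/a}{1-\gamma}
  -O\biggl(\frac{1}{\sqrt{\log(n)}}\biggr).
\end{align*}
Its encoder and decoder are deterministic. Including all preprocessing,
encoding takes time $n^{1+o(1)}$, and decoding a trace of total
length~$S$ takes time $S\,n^{o(1)}$.
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{thm:correct} and Lemma~\ref{lem:param},
\begin{align*}
  R(\codeA(n))=\frac{(N-s)Q^s(\beta-2)}{n}
  =\bigl(1-O(1/b)\bigr)\frac{\beta-2}{b}\geq R^*-O(1/b).
\end{align*}

For the running time, note that $Q$ and $q^w$ are both
$q^{O(b)}=n^{o(1)}$. The pilot comes from an Euler circuit with
$q^{\alpha w}\leq nq^w$ edges. The encoder then computes at most $n$
permutations, each in time $Q^{O(1)}$, and applies~\eqref{eq:register}
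at most $NQ^s\leq n$ times. The decoder computes the pilot and sorts its
$w$-substrings. It then makes at most one search in this list per read,
records at most one entry per received block, and converts at most $n$
permutations back to message symbols. Since $S\geq n$, the stated bounds
follow.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

Lemma~\ref{lem:upper} and Theorems~\ref{thm:correct} and~\ref{thm:rate}
establish the optimal-rate theorem of~\cite{YehBarMarYaa23} for every
alphabet and over its whole range of parameters, including the endpoint
$\gamma=1/a$. The only outside result used is the construction of a
de~Bruijn sequence from an Euler circuit, and any such sequence will do.
The repeat-free encoder of~\cite{YehBarMarYaa23} is of independent
interest, and is applied there to the separate problem of multi-strand
reconstruction from all substrings. We have neither used nor reproved
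those results.

A gap remains between the error terms of the upper bound,
$O(\log\log(n)/\log(n))$, and of the construction,
$O(1/\sqrt{\log(n)})$. Construction~\ref{cnst:main} loses $O(1)$ symbols
per slot and $O(1)$ slots per read, and our choice of~$b$ balances these
two losses. It would be interesting to narrow the gap with an equally
simple code.

\begin{thebibliography}{99}

\bibitem{Ukk92}
E.~Ukkonen, ``Approximate string-matching with $q$-grams and maximal
matches,'' \emph{Theoret. Comput. Sci.}, vol.~92, no.~1, 1992.

\bibitem{GabMil19}
R.~Gabrys and O.~Milenkovic, ``Unique reconstruction of coded strings
from multiset substring spectra,'' \emph{IEEE Trans. Inf. Theory},
vol.~65, no.~12, 2019. arXiv:1804.04548.

\bibitem{EliGabYaaMed21}
O.~Elishco, R.~Gabrys, E.~Yaakobi, and M.~M\'edard, ``Repeat-free
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~9, 2021.
arXiv:1909.05694.

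\bibitem{ShoVah21}
I.~Shomorony and A.~Vahid, ``Torn-paper coding,'' \emph{IEEE Trans. Inf.
Theory}, vol.~67, no.~12, 2021.

\bibitem{BarMarYaaYeh23}
D.~Bar-Lev, S.~Marcovich, E.~Yaakobi, and Y.~Yehezkeally, ``Adversarial
torn-paper codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~10,
2023. arXiv:2201.11150.

\bibitem{LiuRav26}
J.~Liu and N.~Raviv, ``Capacity achieving torn paper codes,''
arXiv:2609.00522, 2026.

\bibitem{YehBarMarYaa23}
Y.~Yehezkeally, D.~Bar-Lev, S.~Marcovich, and E.~Yaakobi, ``Generalized
unique reconstruction from substrings,'' \emph{IEEE Trans. Inf. Theory},
vol.~69, no.~9, 2023. arXiv:2210.04471.

\bibitem{WeiSchGe24}
H.~Wei, M.~Schwartz, and G.~Ge, ``Reconstruction from noisy
substrings,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~11, 2024.
arXiv:2312.04790.

\bibitem{Gol67}
S.~W. Golomb, \emph{Shift Register Sequences}. San Francisco, CA:
Holden-Day, 1967.

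\bibitem{Hig12}
P.~M. Higgins, ``Burrows--Wheeler transformations and de~Bruijn words,''
\emph{Theoret. Comput. Sci.}, vol.~457, 2012. arXiv:1901.08392.

\bibitem{AlvBecFerYuh16}
N.~\'Alvarez, V.~Becher, P.~A. Ferrari, and S.~A. Yuhjtman, ``Perfect
necklaces,'' \emph{Adv. Appl. Math.}, vol.~80, 2016. arXiv:1601.07975.

\bibitem{KiaPulMil16}
H.~M. Kiah, G.~J. Puleo, and O.~Milenkovic, ``Codes for DNA sequence
profiles,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.

\bibitem{AarBru51}
T.~van Aardenne-Ehrenfest and N.~G. de~Bruijn, ``Circuits and trees in
oriented linear graphs,'' \emph{Simon Stevin}, vol.~28, 1951.

\bibitem{ChaChrEzeKia17}
Z.~Chang, J.~Chrisnata, M.~F. Ezerman, and H.~M. Kiah, ``Rates of DNA
sequence profiles for practical values of read lengths,'' \emph{IEEE
Trans. Inf. Theory}, vol.~63, no.~11, 2017. arXiv:1607.02279.

\end{thebibliography}

\end{document}
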